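\documentclass[a4paper,11pt,twoside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The stochastic Bessel operator at high temperature by min--max]{A min--max proof of the high-temperature limit of the stochastic Bessel operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dumaz and Magaldi \cite{DM} showed that the logarithmically rescaled spectrum of the stochastic Bessel operator converges in law as $\beta\to0$, and they described the limit by coupled reflected Brownian motions. We give a short pathwise proof. It uses the min--max principle, with trapezoids for one bound and the Cauchy--Schwarz inequality for the other, and no stochastic calculus. Each eigenvalue converges almost surely under a scaling coupling, and its limit is an explicit functional of the Brownian path. The description by diffusions is obtained with two amendments, a sign and (for $a<0$) a counting rule. We prove that both are necessary.
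\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{From Laguerre ensembles to the stochastic Bessel operator}
Fix $\beta>0$ and $a>-1$. The $(\beta,a)$-Laguerre ensemble is the law on $\R_+^n$ with density proportional to
\[
\prod_{i<j}|x_i-x_j|^\beta\ \prod_{i}x_i^{\frac\beta2(a+1)-1}e^{-\frac\beta2x_i}.
\]
Starting from the matrix model of Dumitriu and Edelman \cite{DE} and a conjecture of Edelman and Sutton \cite{ES}, Ram\'irez and Rider \cite{RR} identified the scaling limit of its smallest points. It is the spectrum $0<\lambda_1<\lambda_2<\cdots$ of the stochastic Bessel operator $\G=-\frac{d}{dm}\frac{d}{dS}$, where $b$ is a standard Brownian motion and
\[
m(dx)=e^{-(a+1)x-\frac2{\sqrt\beta}b(x)}\,dx,\qquad
S(x)=\int_0^xe^{ay+\frac2{\sqrt\beta}b(y)}\,dy .
\]
As in \cite{RR}, the operator is defined through its inverse on $L^2(\R_+,m)$:
\begin{equation}\label{green}
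(\G^{-1}\psi)(x)=\int_0^\infty S(x\wedge y)\,\psi(y)\,m(dy).
\end{equation}

When $-1<a<0$ we have $S(\infty)<\infty$, and \eqref{green} corresponds to reflection at infinity. In this range we also treat the operator $\G^\circ$ absorbed at infinity. Its inverse has kernel $S(x\wedge y)-S(x)S(y)/S(\infty)$, and we write $\lambda^\circ_1\le\lambda^\circ_2\le\cdots$ for its eigenvalues.

\subsection*{The limit $\beta\to0$}
We build all these operators from one standard Brownian motion $B$, by taking
\begin{equation}\label{coupling}
b(x)=-\frac{B(4\beta x)}{2\sqrt\beta}.
\end{equation}
Point processes are viewed as Radon measures on $(0,+\infty]$ with the vague topology, which is the left-vague/right-weak topology of \cite{DM}. The following statement contains \cite[Theorem~1]{DM}.

\begin{theorem}[Convergence]\label{thm:cv}
Let $a>-1$. Under \eqref{coupling}, almost surely, the limits
\[
\mu_k=\lim_{\beta\to0}\beta\ln(1/\lambda_k),\qquad k\ge1,
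\]
exist and satisfy $\infty>\mu_1>\mu_2>\cdots>0$ and $\mu_k\to0$. In particular, $\sum_k\delta_{\beta\ln(1/\lambda_k)}$ converges in law to $\cM=\sum_k\delta_{\mu_k}$, a simple point process which accumulates at $0+$. For $-1<a<0$ the same holds for $\G^\circ$, with limits $\mu_k^\circ$ and $\cM^\circ$.
\end{theorem}

\subsection*{Description of the limit by coupled diffusions}
For each $\mu>0$ we construct a process $r_\mu$ in successive phases $j=1,2,\dots$. Put $\xi_0=0$ and
\begin{equation}\label{driver}
Y_j(t)=\begin{cases}\phantom{-}B(t)-at/4&\text{for $j$ odd (a $-$ phase)},\\ -B(t)+(a+1)t/4&\text{for $j$ even (a $+$ phase)}.\end{cases}
\end{equation}
Phase $j$ starts at time $\xi_{j-1}$. During this phase,
\[
r_\mu(t)=Y_j(t)-\min_{[\xi_{j-1},t]}Y_j ,
\]
which is a Brownian motion with drift $-a/4$ or $(a+1)/4$, started from $0$ and reflected at $0$. The phase ends at the first time $\xi_j=\xi_j(\mu)$ at which this process meets the critical line $t\mapsto\mu+t/4$. If there is no such time, then $\xi_j$ and all later times are infinite. Let $N^-(\mu)$ and $N^+(\mu)$ be the numbers of completed $-$ phases and $+$ phases.

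\begin{theorem}[Characterization]\label{thm:char}
Almost surely, for all $\mu>0$,
\[
\cM[\mu,\infty)=N^-(\mu).
\]
If $a\ge0$, then $N^-(\mu)=N^+(\mu)$, so that $\cM$ counts the completed cycles of $r_\mu$. If $-1<a<0$, the completed cycles are counted by $\cM^\circ[\mu,\infty)=N^+(\mu)$.
\end{theorem}

\subsection*{Comments and earlier work}

\subsubsection*{Two amendments}
Theorem~\ref{thm:char} is \cite[Theorem~2]{DM} with two changes. We prove in Section~\ref{sec:amend} that the statement is false without them.

First, the $+$ phases in \eqref{driver} are driven by $-B$, whereas the construction in \cite{DM} uses $B$ throughout. The change of sign does appear in the rescaled equations of \cite[Section~2.1]{DM}. It has no effect on the law of a single $r_\mu$, but it matters for the joint law of several levels.

Second, \cite{DM} uses $N^+$ for every $a>-1$. For $a<0$ this count belongs to $\G^\circ$, and the operator \eqref{green} requires $N^-$. The same dichotomy at fixed $\beta$ is explained by Ram\'irez and Rider in \cite{RR2}. Our theorems cover both boundary conditions.

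\subsubsection*{Previous proofs}
The limit was first studied by Magaldi \cite{Mag}, and then in \cite{DM}. Both works follow the Riccati diffusions of \cite{RR}. In \cite{DM} this requires estimates on entrance and explosion, a comparison with reflected Brownian motions, the stability of successive hitting times, and a tightness argument at large times. The proof below needs none of these steps and uses no result of \cite{DM,Mag}. It also includes proofs that the limit is simple and accumulates at $0+$. We do not revisit the convergence of the explosion times or the large deviation estimates of \cite{DM}.

\subsubsection*{Origin of the method}
That exponentially small eigenvalues are governed by the depths of potential wells is a classical principle of metastability \cite{HKS,BGK}; see \cite{LNV} for a form in terms of bar codes. The closest work is that of Bovier and Faggionato \cite{BF} on Sinai's walk in a bounded interval. They relate small eigenvalues to the $h$-extrema of Neveu and Pitman \cite{NP}, and they too impose Dirichlet conditions at finitely many well-chosen points. Our zigzags are a variant of $h$-extrema for a pair of potentials. Our upper bound is a crude weighted Hardy inequality, in the spirit of \cite{Muc}. Erasing the smallest step of a zigzag is the decimation rule of \cite{LMF}. Our contribution is to apply these ideas to $\G$, and to observe that the times $\xi_j$ provide both the test functions and the Dirichlet points.

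\section{Strategy of proof}

\subsection{The rescaled operator}
Set
\[
V(t)=\frac{at}4-B(t),\qquad U(t)=V(t)+\frac t4,\qquad D(s,t)=V(s)-U(t).
\]
With $t=4\beta x$, the coupling \eqref{coupling} gives $4\beta\,dS=e^{V(t)/\beta}dt$ and $4\beta\,dm=e^{-U(t)/\beta}dt$. The functions $V$ and $U$ do not depend on $\beta$.

We work on the almost sure event where $B$ is continuous and unbounded below, $B(t)/t\to0$ as $t\to\infty$, and $B(t)/t$ is unbounded in both directions as $t\downarrow0$. Since $D(s,t)=as/4-(a+1)t/4+B(t)-B(s)$, there are $c>0$ and a random $C<\infty$ such that
\begin{equation}\label{decay}
D(s,t)\le C-c(s+t)\qquad\text{for $0\le s\le t$, and for all $s,t\ge0$ if $a<0$.}
\end{equation}

Put
\[
\cE(f)=\int_0^\infty f'(t)^2e^{-V(t)/\beta}dt,\qquad \|f\|^2=\int_0^\infty f(t)^2e^{-U(t)/\beta}dt .
\]
Let $H$ be the Hilbert space of locally absolutely continuous functions with $f(0)=0$ and $\cE(f)<\infty$, normed by $\cE^{1/2}$. Its reproducing kernel is $K(s,t)=\int_0^{s\wedge t}e^{V/\beta}$. The inclusion $J\colon H\to L^2(e^{-U/\beta}dt)$ is Hilbert--Schmidt, because by \eqref{decay}
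\[
\int_0^\infty K(t,t)e^{-U(t)/\beta}dt=\iint_{s\le t}e^{D(s,t)/\beta}\,ds\,dt<\infty .
\]
The operator $JJ^*$ has kernel $K$, so it is $(4\beta)^2\G^{-1}$ written in the variable $t$. It has the same nonzero eigenvalues as $J^*J$, whose quadratic form on $H$ is $\|f\|^2$. The min--max principle therefore reads
\begin{equation}\label{minmax}
\sigma_k:=\frac{(4\beta)^2}{\lambda_k}
=\max_{\dim F=k}\ \min_{f\in F\setminus\{0\}}\frac{\|f\|^2}{\cE(f)}
=\min_{\operatorname{codim}F\le k-1}\ \sup_{f\in F\setminus\{0\}}\frac{\|f\|^2}{\cE(f)},
\end{equation}
where $F$ runs over closed subspaces of $H$.

If $a<0$, then $\int_0^\infty e^{V/\beta}<\infty$, so $f\mapsto f(\infty)$ is a continuous linear form on $H$. Its null space $H^\circ$ has reproducing kernel $K(s,t)-K(s,\infty)K(t,\infty)/K(\infty,\infty)$. Hence \eqref{minmax} holds for $\sigma_k^\circ:=(4\beta)^2/\lambda_k^\circ$, with $H^\circ$ in place of $H$.

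\subsection{Zigzags}
An \emph{$n$-zigzag} is a sequence $0\le u_0\le u_1\le\dots\le u_n$. Think of the points of even index as peaks of $V$, and of the others as troughs of $U$. The $j$-th \emph{step} has size $D_j(u_{j-1},u_j)$, where
\[
D_j(u,t)=\begin{cases}V(u)-U(t)&\text{for $j$ odd},\\ V(t)-U(u)&\text{for $j$ even}.\end{cases}
\]
The \emph{height} of the zigzag is the smallest of its $n$ step sizes. Since $D(t,t)\le0$, a zigzag of positive height is strictly increasing. Let $h_n$ be the supremum of the heights of all $n$-zigzags. Clearly $h_{n+1}\le h_n$.

The first proposition concerns the Brownian path alone.

\begin{proposition}[Zigzags and phases]\label{prop:zigzag}
Almost surely, the following hold for all $n,k\ge1$ and $\mu>0$.
\begin{enumerate}
\item[(i)] We have $0<h_n<\infty$, the supremum is attained, and $h_n\to0$ as $n\to\infty$. If $a\ge0$, then $h_{2k}=h_{2k-1}$.
\item[(ii)] $\xi_n(\mu)<\infty$ if and only if $h_n\ge\mu$.
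\item[(iii)] $h_{n+2}<h_n$.
\end{enumerate}
\end{proposition}

The second one identifies the limits.

\begin{proposition}[Limits of the eigenvalues]\label{prop:limit}
Almost surely, for every $k\ge1$, we have $\beta\ln\sigma_k\to h_{2k-1}$ as $\beta\to0$. If $a<0$, then also $\beta\ln\sigma_k^\circ\to h_{2k}$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:cv} and \ref{thm:char}]
Since $\beta\ln(4\beta)\to0$, Proposition~\ref{prop:limit} gives
\[
\mu_k=h_{2k-1},\qquad \mu_k^\circ=h_{2k}.
\]
By (i) and (iii), these sequences are finite, positive and strictly decreasing to $0$. Given $\delta>0$, choose $k_0$ with $\mu_{k_0}<\delta$. For small $\beta$, all the rescaled eigenvalues of index $k\ge k_0$ lie below $\delta$, and the finitely many others converge. So the point measures converge almost surely against every continuous function supported in $[\delta,+\infty]$. This proves Theorem~\ref{thm:cv}.

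By (ii), $N^-(\mu)=\#\{k:h_{2k-1}\ge\mu\}$ and $N^+(\mu)=\#\{k:h_{2k}\ge\mu\}$. Together with the last assertion of (i), this is Theorem~\ref{thm:char}.
\end{proof}

The two propositions are proved in Sections \ref{sec:zigzag} and \ref{sec:limit}. Section~\ref{sec:amend} justifies the amendments and is not needed for the theorems.

\section{Zigzags and hitting times}\label{sec:zigzag}

This section proves Proposition~\ref{prop:zigzag}.

\subsection{Proof of (i)}
There are arbitrarily small positive times at which $V>0$, and others at which $U<0$. Alternating between them gives an $n$-zigzag of positive height, so $h_n>0$.

Suppose that $n$ is odd or $a<0$. By \eqref{decay} applied to the last step, every $n$-zigzag of positive height lies in $[0,T]$, where $T=C/c$. By compactness, $h_n$ is finite and attained. Some step lasts at most $T/n$, and $D(s,t)\le V(s)-V(t)$. So the uniform continuity of $V$ on $[0,T]$ gives $h_n\to0$.

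If $a\ge0$, then $V$ is unbounded above. Any $(2k-1)$-zigzag thus extends to a $2k$-zigzag of the same height, so $h_{2k}$ equals $h_{2k-1}$ and is attained. \qed

\subsection{Proof of (ii)}
We have $Y_j=-V$ for odd $j$ and $Y_j=U$ for even $j$. Hence, during phase $j$,
\begin{equation}\label{phase}
r_\mu(t)-\frac t4=\max_{u\in[\xi_{j-1},t]}D_j(u,t),
\end{equation}
and $\xi_j$ is the first time at which the right-hand side reaches $\mu$.

If $h_n\ge\mu$, take an $n$-zigzag of height at least $\mu$. By \eqref{phase}, $\xi_{j-1}\le u_{j-1}$ implies $\xi_j\le u_j$. So $\xi_n\le u_n<\infty$.

Conversely, suppose $\xi_n<\infty$, and put $u_n=\xi_n$. For $j<n$, let $u_j\in[\xi_j,\xi_{j+1}]$ be a maximizer of $V$ on this interval if $j$ is even, and a minimizer of $U$ if $j$ is odd. Then $D_j(u_{j-1},\xi_j)=\mu$ by \eqref{phase}, and replacing $\xi_j$ by $u_j$ cannot decrease this quantity. So $h_n\ge\mu$. \qed

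\subsection{Proof of (iii)}
Let $I_0,\dots,I_{n+2}$ be disjoint compact intervals of $\R_+$ with rational endpoints, in increasing order, and put $X_j=\max_{I_{j-1}\times I_j}D_j$. Up to sign, $X_j$ is the increment of $B$ across the gap between $I_{j-1}$ and $I_j$, plus a function of the increments inside the intervals. Given the latter, the $X_j$ are independent nondegenerate Gaussian variables. So they are almost surely distinct, simultaneously for the countably many choices of intervals.

Take an $(n+2)$-zigzag of height $h_{n+2}$ and enclose its points in such intervals. Move each peak to a maximizer of $V$ in its interval, and each trough to a minimizer of $U$. The zigzag is still optimal, and its step sizes are now the distinct numbers $X_1,\dots,X_{n+2}$. Let $X_j=h_{n+2}$ be the smallest one, and erase $u_{j-1}$ and $u_j$. If $j$ is $1$ or $n+2$, two steps disappear. Otherwise, steps $j-1$, $j$, $j+1$ merge into one step of size
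\[
X_{j-1}-X_j+X_{j+1}>X_j .
\]
In both cases we obtain an $n$-zigzag whose steps all exceed $h_{n+2}$. \qed

\section{Convergence of the eigenvalues}\label{sec:limit}

We prove the two parts of Proposition~\ref{prop:limit} together. Let $(\sigma,n)=(\sigma_k,2k-1)$ for the space $H$, and $(\sigma,n)=(\sigma_k^\circ,2k)$ for the space $H^\circ$. The argument is deterministic.

\subsection{Lower bound}
Take an $n$-zigzag of height $h_n$. If $n=2k-1$, put $u_{2k}=\infty$. Given $\eps>0$, choose $\delta>0$ smaller than half of each spacing $u_j-u_{j-1}$, and such that $V$ and $U$ vary by at most $\eps$ within distance $\delta$ of each of $u_0,\dots,u_n$. For $1\le i\le k$, define the trapezoid
\[
f_i(t)=\min\Big\{1,\ \frac{t-u_{2i-2}}\delta,\ \frac{u_{2i}-t}\delta\Big\}\quad\text{on }[u_{2i-2},u_{2i}),\qquad f_i=0\ \text{ elsewhere}.
\]
These functions belong to $H$, and to $H^\circ$ if $n=2k$.

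Write $w=U(u_{2i-1})$. We have $f_i=1$ and $U\le w+\eps$ on $[u_{2i-1},u_{2i-1}+\delta]$. The derivative $f_i'$ is supported on at most two intervals of length $\delta$, next to the neighbouring peaks, and there $V\ge w+h_n-\eps$. Therefore
\[
\|f_i\|^2\ge\delta\,e^{-(w+\eps)/\beta},\qquad \cE(f_i)\le\frac2\delta\,e^{-(w+h_n-\eps)/\beta},
\]
so that $\|f_i\|^2\ge\frac12\delta^2e^{(h_n-2\eps)/\beta}\,\cE(f_i)$. The supports of the $f_i$ do not overlap, so this inequality holds on their $k$-dimensional span. By \eqref{minmax}, $\sigma\ge\frac12\delta^2e^{(h_n-2\eps)/\beta}$. Letting $\beta\to0$ and then $\eps\to0$ gives $\liminf\beta\ln\sigma\ge h_n$.

\subsection{Upper bound}
Fix $\mu>h_n$. By Proposition~\ref{prop:zigzag}(ii), the first index $\ell$ with $\xi_\ell(\mu)=\infty$ satisfies $\ell\le n$. If $a\ge0$, then $\ell$ is odd, because $h_{2i}=h_{2i-1}$ for all $i$. Let $F$ be the subspace of $H$, or of $H^\circ$, defined by
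\[
f(\xi_j)=0\qquad\text{for all even $j$ with $2\le j\le\ell$}.
\]
The condition $f(\infty)=0$ can only occur when $a<0$, so $F$ is well defined and closed. Its codimension is at most $k-1$. Indeed, a $k$-th condition appears only if $\ell=n=2k$, and it is then $f(\infty)=0$, which already holds in $H^\circ$.

For $t$ in phase $j$, that is $\xi_{j-1}\le t<\xi_j$, set
\[
A_t=[\xi_{j-1},t]\quad\text{if $j$ is odd},\qquad A_t=[t,\xi_j)\quad\text{if $j$ is even}.
\]
The critical line is not reached before $\xi_j$, so \eqref{phase} gives $D(s,t)\le\mu$ for all $s\in A_t$. Moreover, $A_t$ joins $t$ to a zero of every $f\in F$. By Cauchy--Schwarz,
\[
f(t)^2=\Big(\int_{A_t}f'(s)\,ds\Big)^2\le\cE(f)\int_{A_t}e^{V(s)/\beta}ds .
\]
Integrating against $e^{-U(t)/\beta}dt$, we get, for $\beta\le1$,
\[
\|f\|^2\le\cE(f)\int_0^\infty\!\!\int_{A_t}e^{D(s,t)/\beta}\,ds\,dt
\le\cE(f)\,e^{\mu/\beta}\int_0^\infty\!\!\int_{A_t}e^{D(s,t)-\mu}\,ds\,dt .
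\]
The last integral does not depend on $\beta$, and it is finite by \eqref{decay}. For $a\ge0$ we use here that its domain lies in $\{s\le t\}\cup[0,\xi_{\ell-1}]^2$, since $\ell$ is odd. By \eqref{minmax}, $\limsup\beta\ln\sigma\le\mu$. Letting $\mu\downarrow h_n$ completes the proof. \qed

\section{Necessity of the two amendments}\label{sec:amend}

Let $\widetilde\cM$ be the point process constructed in \cite{DM}. It is obtained by replacing $-B$ with $B$ in \eqref{driver}, and letting $\widetilde\cM[\mu,\infty)$ be the number of completed $+$ phases at level $\mu$.

\begin{proposition}\label{prop:amend}
For each fixed $\mu>0$, the variable $\widetilde\cM[\mu,\infty)$ has the law of $N^+(\mu)$. However:
\begin{enumerate}
\item[(i)] if $a\ge0$, the two largest points of $\widetilde\cM$ and of $\cM$ have different joint laws;
\item[(ii)] if $-1<a<0$, the largest points of $\widetilde\cM$ and of $\cM$ have different laws.
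\end{enumerate}
\end{proposition}

Statements of \cite{DM} about a single level are therefore unaffected, provided that for $a<0$ they are read as statements about $\G^\circ$.

\begin{proof}
Fix $\mu$, and let $\eta(t)$ be $1$ during the $-$ phases of $r_\mu$ and $-1$ during its $+$ phases. By L\'evy's theorem, $W=\int\eta\,dB$ is a Brownian motion, and $r_\mu$ is the process that \cite{DM} constructs from $W$. This proves the first claim.

(i) Let $\theta=(a+1)/2$, and let $\tilde\mu_1\ge\tilde\mu_2$ be the two largest points of $\widetilde\cM$. We show that $\E e^{p(\mu_1+\mu_2)}<\infty$ for all $p\in(0,\theta)$, whereas $\E e^{p(\tilde\mu_1+\tilde\mu_2)}=\infty$ for $p<\theta$ close to $\theta$.

For $v_0\le v_1\le v_2\le v_3$, put $Z(v)=D(v_0,v_1)+D(v_2,v_3)$. We claim that $\mu_1+\mu_2=h_1+h_3\le\sup Z$. Take optimal zigzags $(s,t)$ and $(u_0,\dots,u_3)$. If $t\le u_2$, use $v=(s,t,u_2,u_3)$. If $u_1\le s$, use $v=(u_0,u_1,s,t)$. Otherwise use $v=(s,u_1,u_2,t)$, for which $Z(v)=D(s,t)+D(u_2,u_1)$. This proves the claim.

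Now let $p<q<\theta$. There is $\kappa>0$ such that, for $s\le t$,
\[
\E e^{qD(s,t)}=\exp\Big(-\frac{q(\theta-q)}2(t-s)-\frac{qs}4\Big)\le e^{-\kappa(s+t)}.
\]
By independence of increments, $\E e^{qZ(v)}\le e^{-\kappa(v_0+\dots+v_3)}$. Rounding the $v_i$ down to integers changes $Z$ by at most a sum of four oscillations of $V$ or $U$ over unit intervals. These have exponential moments of all orders, uniformly in the interval. Summing over integer vectors $v$ and applying H\"older's inequality gives $\E e^{p\sup Z}<\infty$.

For $\widetilde\cM$, let $(t_0,t_1,t_2,t_3)=(0,T,3T,7T)$ and consider the event
\[
B(t_j)-B(t_{j-1})\ge\theta(t_j-t_{j-1}),\qquad j=1,2,3 .
\]
Its probability is $\exp(-7\theta^2T/2-o(T))$ as $T\to\infty$. Both drifts are at least $-a/4$, and $\theta-a/4\ge1/2$. So, on this event, a reflected motion of either type started by time $t_{j-1}$ is at least $(t_j-t_{j-1})/2=T/4+t_j/4$ at time $t_j$. Three phases are therefore completed at level $T/4$. The fourth ends almost surely because $a\ge0$, so $\tilde\mu_2\ge T/4$. Similarly, $\tilde\mu_1\ge B(7T)-7(a+1)T/4\ge7\theta T/2$. Hence
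\[
\E e^{p(\tilde\mu_1+\tilde\mu_2)}\ge\exp\Big(T\Big[\frac p4-\frac{7\theta}2(\theta-p)\Big]-o(T)\Big),
\]
which tends to infinity with $T$ when $p$ is close enough to $\theta$.

(ii) By the first claim, the largest point of $\widetilde\cM$ has the law of $h_2$. Since $h_2\le h_1=\mu_1$, it suffices to show that $\P(h_2<h_1)>0$. We have $h_1\ge D(0,1)$ and $h_2\le Q:=\sup_{u\le t}D(t,u)$, and $Q$ is finite by \eqref{decay}. Choose a constant $x>0$ with $\P(D(0,1)+x>Q)>0$. Adding $x\min(t,1)$ to $B(t)$ increases $D(0,1)$ by $x$ and does not increase $Q$. By the Cameron--Martin theorem, $\P(D(0,1)>Q)>0$.
\end{proof}

\end{document}
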